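\documentclass[a4paper,11pt]{amsart}
\usepackage[left=25mm,top=30mm,bottom=25mm,right=25mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\Land}{\mathrm{Land}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
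\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[The EPDiff equation below the critical order]{Generic global well-posedness of the EPDiff equation below the critical order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58D05, 35Q35, 37K65}

\begin{abstract}
  The EPDiff equation of a right-invariant $H^{s}$-metric on the diffeomorphism group of a closed $d$-manifold is globally well-posed for $s>d/2+1$, while singularities can form for $s<d/2+1$. We prove that in dimension $d\ge2$ singularities are exceptional for another half derivative. For every $s\ge(d+1)/2$, a dense $G_{\delta}$ set of finite-energy data has global solutions which conserve energy, are unique among weak solutions satisfying the energy inequality, and depend continuously on the data. This includes the $H^{2}$-metric in dimension three. For $s>(d+1)/2$, blow-up is also non-generic in a range of Sobolev spaces of classical solutions. Below the critical order the resulting flow has invariant probability measures of full support, and the generic solution is recurrent. The results hold for pseudo-differential inertia operators, and also for volume-preserving diffeomorphisms.
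\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

This article is concerned with the global existence of geodesics for the right-invariant $H^{s}$-metric on the diffeomorphism group of a $d$-dimensional manifold, when $s$ is too small for the energy to control the Lipschitz norm of the velocity. Some solutions then break down. We show that, in the sense of Baire, most of them do not.

\begin{thm*}[Generic Global Well-posedness]
  Let $M$ be a closed manifold of dimension $d\ge2$, or $M=\RR^{d}$, and let $s\ge(d+1)/2$.
  \begin{enumerate}
    \item For all $u_{0}$ in a dense $G_{\delta}$ subset $\cG$ of the energy space $H^{s}$, the EPDiff equation of the $H^{s}$-metric has a solution $u\in C(\RR,H^{s})$. It conserves energy and generates a flow of homeomorphisms of $M$. It is unique, and stable under perturbation of $u_{0}$, among all weak solutions whose energy does not exceed its initial value. These solutions define a continuous flow on $\cG$.
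    \item Let $s+1/2<q<2s-d/2$, which is possible whenever $s>(d+1)/2$ and implies $H^{q}\subset C^{1}$. For a dense $G_{\delta}$ set of data in $H^{q}$, the solution stays in $H^{q}$ for all time. For every $T$, the smooth data whose solutions break down before time $T$ form a nowhere dense subset of $H^{q}$.
  \end{enumerate}
\end{thm*}

\begin{thm*}[Invariant Measures and Recurrence]
  Let $M$ be closed, $d\ge2$ and $(d+1)/2\le s<d/2+1$. The flow on $\cG$ preserves a family of Gibbs probability measures whose support is all of $H^{s}$. For a dense $G_{\delta}$ set of data,
  \begin{equation*}
    \liminf_{t\to\pm\infty}\norm{u(t)-u_{0}}_{H^{s}}=0 .
  \end{equation*}
\end{thm*}

On closed manifolds both theorems are proved for the pseudo-differential inertia operators of Definition~\ref{def:inertia}, and they hold equally for the group of volume-preserving diffeomorphisms. The analytic core is the following estimate, which needs no genericity and may be useful elsewhere.

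\begin{thm*}[Bounded Acceleration]
  Let $s\ge(d+1)/2$ and let $u$ be any weak solution of the EPDiff equation with values in $H^{s}$. Then every particle trajectory $\gamma$ of $u$ is of class $C^{1,1}$, and $\abs{\nabla_{t}\dot\gamma(t)}\le C\norm{u(t)}_{H^{s}}^{2}$ for almost every $t$.
\end{thm*}

The exceptional set in the first theorem is not empty when $s<d/2+1$ (Proposition~\ref{prop:collision}). The exponent $(d+1)/2$ is optimal for the uniqueness theorem on which the proof rests (Proposition~\ref{prop:splitting}). We do not know whether generic well-posedness itself fails below this exponent. We also do not prove that \emph{every} datum has a global weak solution, and we make no claim about genericity in the $C^{\infty}$ topology.

\subsection*{Context of the result}

Following Arnold~\cite{Arn} and Ebin and Marsden~\cite{EM}, a symmetric positive operator $A$ on vector fields defines a right-invariant metric on the diffeomorphism group. The Eulerian velocity $u$ of a geodesic solves the EPDiff equation~\cite{HM}
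\begin{equation}\label{eq:EPDiff}
  m_{t}+\nabla_{u}m+(\nabla u)^{t}m+(\dive u)\,m=0,\qquad m=Au .
\end{equation}
The $H^{s}$-metric corresponds to $A=(1+\Delta)^{s}$, where $\Delta\ge0$ is the Laplacian. For $d=s=1$ one obtains the Camassa--Holm equation~\cite{CH}. Metrics of higher order in dimensions two and three are the basis of diffeomorphic image registration~\cite{BMTY}.

Bauer, Bruveris, Cismas, Escher and Kolev~\cite{BBCEK} proved that, on a closed manifold and for a pseudo-differential inertia operator of order $2s$, equation~\eqref{eq:EPDiff} is locally well-posed if $s\ge1/2$ and globally well-posed if $s>d/2+1$. See~\cite{TY,MM,BEK,BV} for earlier results. The order $d/2+1$ is critical: the rescaling $u\mapsto\lambda^{-1}u(\lambda\,\cdot)$ preserves the Lipschitz seminorm and multiplies the $\dot H^{s}$-norm by $\lambda^{s-1-d/2}$.

Below this order, singularities do occur. For $s=1$ this was shown in~\cite{CH,CE} when $d=1$ and in~\cite{LYZ} when $d\ge2$. Bauer, Preston and Valletta~\cite{BPV1} proved the breakdown of smooth radial solutions for the $H^{2}$-metric on $\RR^{d}$, $d\ge3$, and further integer and fractional orders are treated in~\cite{BPV2,Frac}. For the Camassa--Holm equation there is a global theory of weak solutions~\cite{XZ,BC}, which uses the one-dimensional structure in an essential way. For equation~\eqref{eq:EPDiff} with $d\ge2$ and $s<d/2+1$, we know of no earlier global existence and uniqueness theorem for a dense set of data. The case $d=3$, $s=2$ of our theorem concerns the equation for which breakdown is proved in~\cite{BPV1}, and the order of metric used in~\cite{BMTY}.

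Our main tool is the family of solutions whose momentum is a finite sum of Dirac masses, known as peakons, landmarks or vortons~\cite{CH,JM,HM,MM}. They are geodesics of finite-dimensional Riemannian manifolds. Habermann, Preston and Sommer~\cite{HPS} characterized the radial kernels for which these manifolds are geodesically complete, and their stochastic completeness is studied in~\cite{HS}. For $s<d/2+1$ they are geodesically incomplete.

\subsection*{Strategy of the Proof}

We first show that almost every landmark geodesic is complete when $d\ge2$, and that landmark spaces have finite volume when $s<d/2+1$. The use of Liouville's theorem to make collisions improbable is classical for the $N$-body problem~\cite{Saa} and for point vortices~\cite{DP}. The determinant bound that we need is an instance of local nondeterminism for Gaussian fields~\cite{Ber}.

The second and main step is to prove that landmark solutions are stable among \emph{all} weak solutions satisfying the energy inequality. The usual relative energy argument needs one of the two solutions to be in $H^{s+1}$, and landmark solutions do not have this regularity. We use instead the Riemannian submersion from the group onto landmark space. Given a weak solution, we follow $N$ of its particles and split its velocity into a horizontal and a vertical part. By the acceleration bound, the particles solve the landmark equations up to a force with one term linear and one term quadratic in the vertical part. As for submersions in finite dimensions~\cite{ONe}, the linear term does no work. Gronwall's lemma then keeps the vertical energy small. For a single Camassa--Holm peakon, a related splitting of the energy appears in the stability proof of Constantin and Strauss~\cite{CS}. That proof relies on a second conservation law, which is not available here.

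Finally, a dense set of stable solutions yields a residual one. This principle goes back to Orlicz~\cite{Orl}, and was applied by Lions~\cite[Chapter 4]{Lio} to the two-dimensional Euler equation, where the dense set consists of the smooth solutions.

\subsection*{Outline}

Section~\ref{sec:notations} fixes the setting and the notion of weak solution. Section~\ref{sec:spray} contains the acceleration bound. Landmark solutions are studied in Section~\ref{sec:landmarks}, and their stability in Section~\ref{sec:stability}. The main theorems are proved in Section~\ref{sec:well-posedness}. A paraproduct estimate needed in Section~\ref{sec:spray} is deferred to Appendix~\ref{sec:trilinear}.

\section{Notations and background material}
\label{sec:notations}

Until Section~\ref{subsec:Rd}, $M$ is a closed connected Riemannian manifold of dimension $d\ge2$ with Riemannian density $\mu$. We identify vectors and covectors, and write $(m,u)=\int_{M}m\cdot u\,d\mu$ for the $L^{2}$-pairing and its extension to distributions. The Sobolev space of vector fields of order $r\in\RR$ is denoted by $H^{r}$. We always assume $s>d/2$ and put
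\begin{equation*}
  \kappa:=2s-d>0 .
\end{equation*}
Thus $s=(d+1)/2$ means $\kappa=1$, and the critical order is $\kappa=2$. Recall that $H^{s}$ embeds compactly in $C^{0}$. It embeds in $C^{\kappa/2}$ if $\kappa<2$, in the log-Lipschitz class if $\kappa\ge2$, and in $W^{1,2d}\subset C^{1/2}$ if $\kappa\ge1$.

\subsection{Inertia operators}

\begin{defn}\label{def:inertia}
  An \emph{inertia operator} of order $2s$ is a classical, elliptic, $L^{2}$-symmetric pseudo-differential operator $A$ of order $2s$ on real vector fields, with $(Au,u)\ge c\norm{u}_{H^{s}}^{2}$ for some $c>0$. If $2s=d+1$, we require in addition that its principal symbol be even in $\xi$.
\end{defn}

The operator $(1+\Delta)^{s}$ is an example. We fix an inertia operator $A$ and treat two groups at once: $\fg$ denotes either the Lie algebra of all smooth vector fields, or that of the divergence-free ones. Let $\cH^{r}$ be the closure of $\fg$ in $H^{r}$. The \emph{energy space} is $\cH:=\cH^{s}$, with
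\begin{equation*}
  \langle u,v\rangle:=(Au,v),\qquad \norm{u}^{2}:=\langle u,u\rangle .
\end{equation*}
Define $K:H^{-s}\to\cH$ by
\begin{equation*}
  \langle Km,v\rangle=(m,v)\qquad\text{for all }v\in\cH .
\end{equation*}
In the first case $K=A^{-1}$. In the second case
\begin{equation*}
  K=A^{-1}-A^{-1}\grad\,(\dive A^{-1}\grad)^{-1}\dive A^{-1},
\end{equation*}
where the elliptic operator $\dive A^{-1}\grad$ is inverted on functions of mean zero. In both cases $K$ is a symmetric classical pseudo-differential operator of order $-2s$, with even principal symbol if $\kappa=1$. It maps smooth fields into $\fg$, and $KAu=u$ for $u\in\cH^{r}$. Hence it maps $H^{r-2s}$ onto $\cH^{r}$.

We will use one fact about commutators. If $P$ has order $r$, and $D,D'$ are first order differential operators with the same scalar principal symbol, then $DP-PD'$ has order $r$.

\subsection{Weak solutions}

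Put $\cL_{u}m:=\nabla_{u}m+(\nabla u)^{t}m+(\dive u)m$. Integration by parts gives
\begin{equation}\label{eq:duality}
  (\cL_{u}m,X)=-(m,[u,X]),\qquad [u,X]=\nabla_{u}X-\nabla_{X}u .
\end{equation}
The Euler--Arnold equation on $\fg$, which we call the EPDiff equation in both cases, is
\begin{equation}\label{eq:EA}
  u_{t}=-K\cL_{u}Au .
\end{equation}
Equivalently, $\frac{d}{dt}\langle u,X\rangle=B_{X}(u)$ for all $X\in\fg$, where
\begin{equation*}
  B_{X}(u):=(Au,[u,X])=\tfrac12\big((\cL_{X}A+A\cL_{X}^{*})u,u\big).
\end{equation*}
For any smooth vector field $X$, the operator $\cL_{X}A+A\cL_{X}^{*}$ has order $2s$. So $B_{X}$ extends to a bounded quadratic form on $H^{s}$, uniformly for $X$ in bounded subsets of $C^{\infty}$. Smooth solutions conserve $\norm{u}$, because $B_{u}(u)=0$.

\begin{defn}
  A \emph{weak solution} on an interval $I$ is a weakly continuous map $u:I\to\cH$ such that
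  \begin{equation*}
    \langle u(t_{2})-u(t_{1}),X\rangle=\int_{t_{1}}^{t_{2}}B_{X}(u(t))\,dt\qquad\text{for all }X\in\fg,\ t_{1},t_{2}\in I .
  \end{equation*}
  It is \emph{admissible} if $0\in I$ and $\norm{u(t)}\le\norm{u(0)}$ on $I$. It is \emph{conservative} if $u\in C(I,\cH)$ and $\norm{u(t)}$ is constant.
\end{defn}

These notions are invariant under the time reversal $u(t)\mapsto-u(-t)$. A weak solution is locally bounded in $\cH$ and is continuous on $I\times M$. By Peano's theorem, through every point of $I\times M$ passes at least one \emph{particle trajectory}, that is, a solution $\gamma:I\to M$ of $\dot\gamma=u(t,\gamma)$.

\subsection{The kernel and localized vector fields}

Fix a finite atlas and, in each chart, cut-off functions $\chi,\chi_{1},\chi_{2}$, each equal to one near the support of the preceding one. We arrange that every $x\in M$ has a chart for which $\chi=1$ on a ball of fixed radius around $x$. When working near $x$ we use this chart, translated so that $x=0$.

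\begin{lem}\label{lem:kernel}
  Let $x\in M$, let $e\in T_{x}M$ be a unit vector, and put $X=K(e\delta_{x})$ and $Y=\chi X$. Uniformly in $x$ and $e$, the field $X-Y$ is bounded in $C^{\infty}$, and
  \begin{equation}\label{eq:symbol}
    |\hat Y(\xi)|+\langle\xi\rangle|\nabla\hat Y(\xi)|\le C\langle\xi\rangle^{-2s},\qquad\langle\xi\rangle:=(1+\abs{\xi}^{2})^{1/2}.
  \end{equation}
  If $\kappa\ge1$, then $\norm{X}_{W^{1,\infty}}\le C$. Consequently $K$ is then bounded from finite measures to $W^{1,\infty}$.
\end{lem}

\begin{proof}
  The kernel of $K$ is smooth off the diagonal, which gives the claim on $X-Y$. In the chart we can write
  \begin{equation*}
    (\chi K\chi f)(y)=(2\pi)^{-d}\iint e^{i(y-z)\cdot\xi}\,k(z,\xi)f(z)\,dz\,d\xi
  \end{equation*}
  with a classical symbol $k$ of order $-2s$. Up to a bounded factor coming from $\mu$, we have $\hat Y(\xi)=k(0,\xi)e$. This gives~\eqref{eq:symbol}.

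  If $\kappa>1$, then $\langle\xi\rangle\hat Y$ is integrable and we are done. If $\kappa=1$, then $\hat Y$ is integrable, and $\xi_{j}\hat Y$ is the sum of an integrable function and of $b(\xi)\mathbf{1}_{\abs{\xi}>1}$, where $b$ is odd and homogeneous of degree $-d$. The integral
  \begin{equation*}
    \int_{1<\abs{\xi}<R}e^{iy\cdot\xi}b(\xi)\,d\xi=i\int_{S^{d-1}}b(\theta)\int_{1}^{R}\frac{\sin(r\,y\cdot\theta)}{r}\,dr\,d\theta
  \end{equation*}
  is bounded uniformly in $y$ and $R$. Hence $\partial_{j}Y$ is bounded. The last claim follows by superposition.
\end{proof}

\begin{lem}\label{lem:bump}
  For $x\in M$, $0<r\le\diam M$ and a unit vector $e\in T_{x}M$, there is $w\in\fg$, supported in the open ball $B(x,r)$, with $w(x)=e$ and $\norm{w}^{2}\le Cr^{-\kappa}$.
\end{lem}

\begin{proof}
  Cover $M$ by finitely many charts in which $\mu$ is the Lebesgue measure. Since $d\ge2$, there are divergence-free fields $W_{1},\dots,W_{d}\in C_{c}^{\infty}(\RR^{d},\RR^{d})$ whose values at $0$ form a basis. Take a linear combination of the fields $W_{k}((\cdot-x)/cr)$, with a small fixed $c>0$. Their squared $H^{s}$-norms are at most $Cr^{d-2s}$.
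\end{proof}

\section{Boundedness of the spray on the energy space}
\label{sec:spray}

In this section $s\ge(d+1)/2$. Equation~\eqref{eq:EA} can be written as $u_{t}+\nabla_{u}u=Q(u)$, where $Q(u)=Q(u,u)$ and
\begin{equation*}
  Q(u,w):=\tfrac12(\nabla_{u}w+\nabla_{w}u)-\tfrac12K(\cL_{u}Aw+\cL_{w}Au),\qquad u,w\in\fg .
\end{equation*}
The quadratic map $Q$ is the geodesic spray at the identity; compare~\cite[Section 5]{BBCEK}. Although the energy need not control $\nabla_{u}u$ pointwise, it controls $Q(u)$.

\begin{thm}\label{thm:spray}
  If $s\ge(d+1)/2$, then $Q$ extends to a bounded bilinear map from $\cH\times\cH$ to the space of continuous vector fields.
\end{thm}

\begin{proof}
  By polarization and density, it suffices to prove $\abs{e\cdot Q(u)(x)}\le C\norm{u}^{2}$ for $u\in\fg$, $x\in M$ and unit vectors $e\in T_{x}M$.

  By Lemma~\ref{lem:bump} and compactness, there is a finite-dimensional subspace of $\fg$ whose values span every tangent space. Choose $U$ in this subspace with $U(x)=u(x)$ and $\norm{U}\le C\abs{u(x)}\le C\norm{u}$. Put $w=u-U$, so that $w(x)=0$ and
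  \begin{equation*}
    Q(u)=Q(U,U+2w)+Q(w).
  \end{equation*}
  For $v\in\fg$ we have $v=KAv$, and therefore
  \begin{equation*}
    2Q(U,v)=(\nabla_{U}K-K\cL_{U})Av+\nabla_{v}U-K\cL_{v}AU .
  \end{equation*}
  The right-hand side is an operator of order zero applied to $v$, and it depends linearly on $U$. As $U$ lies in a fixed finite-dimensional space, $Q(U,U+2w)$ is bounded by $C\norm{u}^{2}$ in $H^{s}$, hence in $L^{\infty}$.

  It remains to bound $Q(w)(x)$. Let $X$ and $Y$ be as in Lemma~\ref{lem:kernel}. Since $\nabla_{w}w$ vanishes at $x$, the symmetry of $K$ and~\eqref{eq:duality} give
  \begin{align*}
    e\cdot Q(w)(x) & =-(\cL_{w}Aw,X)=(Aw,[w,X])                                               \\
                   & =B_{X-Y}(w)+\big(A(1-\chi_{1})w,[w,Y]\big)+\big(A\chi_{1}w,[\chi_{1}w,Y]\big).
  \end{align*}
  The first term is at most $C\norm{w}^{2}$ in absolute value, because $X-Y$ is bounded in $C^{\infty}$. So is the second, because $A(1-\chi_{1})$ is smoothing on the support of $Y$ and $\norm{[w,Y]}_{L^{2}}\le C\norm{w}_{H^{1}}$. For the third, note that the bilinear form $(A\chi_{2}v,\chi_{2}v')$ is represented in the chart by a symmetric pseudo-differential operator of order $2s$ on $\RR^{d}$. Since $\chi_{1}w$ vanishes at the origin, Theorem~\ref{thm:trilinear} applies and bounds this term by $C\norm{w}^{2}$.
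\end{proof}

Particle trajectories of a weak solution need not be unique. Nevertheless, each of them obeys Newton's law. For scalar balance laws on the line, a statement of this kind is due to Dafermos~\cite{Daf}. We use a pointwise form of the commutator argument of DiPerna and Lions~\cite{DL}.

\begin{prop}\label{prop:Newton}
  Let $s\ge(d+1)/2$, let $v$ be a weak solution and let $\gamma$ be a particle trajectory of $v$. Then $\dot\gamma$ is locally Lipschitz, and
  \begin{equation*}
    \nabla_{t}\dot\gamma(t)=Q(v(t))(\gamma(t))\qquad\text{for almost every }t .
  \end{equation*}
\end{prop}

\begin{proof}
  For a smooth field $n$ and $u\in\fg$, \eqref{eq:duality} gives $B_{Kn}(u)=(n,Q(u)-\nabla_{u}u)$. By Theorem~\ref{thm:spray} this identity extends to $u\in\cH$. As $\langle v,Kn\rangle=(n,v)$, we obtain $v_{t}+\nabla_{v}v=Q(v)$ in the sense of distributions. In a chart, with Christoffel symbols $\Gamma$, this reads
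  \begin{equation*}
    \partial_{t}v+v^{k}\partial_{k}v=f,\qquad f:=Q(v)-\Gamma(v,v).
  \end{equation*}
  The function $f$ is measurable, locally bounded, and continuous in space at each time. Let $\rho_{\varepsilon}$ be a standard mollifier in space. The chain rule gives
  \begin{equation}\label{eq:mollified}
    (\rho_{\varepsilon}*v)(t,\gamma(t))\Big|_{t_{1}}^{t_{2}}=\int_{t_{1}}^{t_{2}}(\rho_{\varepsilon}*f+r_{\varepsilon})(t,\gamma(t))\,dt ,
  \end{equation}
  where
  \begin{equation*}
    r_{\varepsilon}(t,x)=\int\rho_{\varepsilon}(x-y)\big(v^{k}(t,x)-v^{k}(t,y)\big)\partial_{k}v(t,y)\,dy .
  \end{equation*}
  Let $a_{\varepsilon}(t,x)$ be the norm of $\partial v(t)$ in $L^{2d}(B(x,\varepsilon))$. By Morrey's inequality, the oscillation of $v(t)$ on this ball is at most $C\varepsilon^{1/2}a_{\varepsilon}$. By H\"older's inequality, $\rho_{\varepsilon}*\abs{\partial v}\le C\varepsilon^{-1/2}a_{\varepsilon}$. Thus $\abs{r_{\varepsilon}}\le Ca_{\varepsilon}^{2}$. Since $H^{s}\subset W^{1,2d}$, the functions $a_{\varepsilon}$ are locally bounded, uniformly in $\varepsilon$, and tend to zero at every point. Dominated convergence in~\eqref{eq:mollified} yields
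  \begin{equation*}
    \dot\gamma(t_{2})-\dot\gamma(t_{1})=\int_{t_{1}}^{t_{2}}f(t,\gamma(t))\,dt ,
  \end{equation*}
  which is the claim.
\end{proof}

Theorem~\ref{thm:spray} and Proposition~\ref{prop:Newton} together prove the acceleration bound of the introduction.

\section{Landmark solutions}
\label{sec:landmarks}

In this section we only assume $s>d/2$.

\subsection{The landmark manifold}

Let $\Land_{N}\subset M^{N}$ be the set of $N$-tuples $x=(x_{1},\dots,x_{N})$ of distinct points. For $(x,p)\in T^{*}\Land_{N}$ put
\begin{equation*}
  J(x,p):=K\Big(\sum_{i=1}^{N}p_{i}\delta_{x_{i}}\Big)\in\cH,\qquad E(x,p):=\tfrac12\norm{J(x,p)}^{2}=\tfrac12\,p\cdot\bK(x)p .
\end{equation*}
Here $\bK(x)=(K(x_{i},x_{j}))_{i,j}$, and $K(\cdot,\cdot)$ is the kernel of $K$. This kernel is smooth off the diagonal. Its restriction to the diagonal is smooth as well, being locally the $\xi$-integral of a symbol of order less than $-d$. Hence $\bK$ is smooth on $\Land_{N}$. We have
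\begin{equation}\label{eq:reproducing}
  \langle J(x,p),w\rangle=\sum_{i}p_{i}\cdot w(x_{i}),\qquad w\in\cH ,
\end{equation}
so $\bK$ is positive definite by Lemma~\ref{lem:bump}.

The Hamiltonian flow of $E$ is thus the geodesic flow of the Riemannian metric $G=\bK^{-1}$ on $\Land_{N}$. By~\eqref{eq:reproducing}, the $G$-norm of a tangent vector $(a_{i})$ at $x$ is the least norm of a field $w\in\cH$ with $w(x_{i})=a_{i}$ for all $i$. Along a Hamiltonian trajectory, the field $u=J(x,p)$ satisfies $\dot x_{i}=u(x_{i})$. We call $u$ a \emph{landmark solution}. That such fields solve the EPDiff equation is well known~\cite{HM}; we check it for our notion of solution.

\begin{lem}\label{lem:landmark-weak}
  Landmark solutions are conservative weak solutions.
\end{lem}

\begin{proof}
  The map $J$ is continuous and $E$ is conserved. Let $X\in\fg$ have flow $\eta_{\tau}$, and let $\eta_{\tau}$ act on $H^{-s}$ by $(\eta_{\tau*}m,Y)=(m,\eta_{\tau}^{*}Y)$. This action is strongly continuous. If $m$ is smooth, $m_{\tau}=\eta_{\tau*}m$ and $u_{\tau}=Km_{\tau}$, then
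  \begin{equation*}
    \frac{d}{d\tau}\,\tfrac12\norm{u_{\tau}}^{2}=(m_{\tau},[X,u_{\tau}])=\langle u_{\tau},[X,u_{\tau}]\rangle=-B_{X}(u_{\tau}).
  \end{equation*}
  After integration in $\tau$, the equality of the outer terms extends by density to all $m\in H^{-s}$.

  On sums of Dirac masses, $\eta_{\tau*}$ is the cotangent lift of $\eta_{\tau}$. This is the Hamiltonian flow of the function $\sum_{i}p_{i}\cdot X(x_{i})=\langle J,X\rangle$. We have just seen that the derivative of $E$ along this flow is $-B_{X}(J)$. By antisymmetry of the Poisson bracket, the derivative of $\langle J,X\rangle$ along the flow of $E$ is $B_{X}(J)$.
\end{proof}

\subsection{Collisions}

A trajectory can only cease to exist through a collision. Indeed, the velocities $\dot x_{i}$ are bounded by $C\sqrt{E}$, and $p$ is bounded as long as $x$ stays in a compact subset of $\Land_{N}$. Collisions do happen below the critical order; for radial kernels on $\RR^{d}$ this is contained in~\cite{HPS}.

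\begin{prop}\label{prop:collision}
  If $s<d/2+1$, there is a solution with two landmarks that collide in finite time.
\end{prop}

\begin{proof}
  Fix $x_{1}$ and move $x_{2}$ towards it along a minimizing geodesic of $M$, of length $r_{0}$. By Lemma~\ref{lem:bump}, this path has $G$-length at most $C\int_{0}^{r_{0}}r^{-\kappa/2}\,dr<\infty$. So $\Land_{2}$ is not metrically complete. By the Hopf--Rinow theorem it has an incomplete geodesic.
\end{proof}

Let $\lambda_{N}$ be the Liouville measure on $T^{*}\Land_{N}$.

\begin{thm}\label{thm:ae}
  Let $d\ge2$ and $s>d/2$. For every $N$, the trajectory of $\lambda_{N}$-almost every point of $T^{*}\Land_{N}$ is defined for all $t\in\RR$. If $s<d/2+1$, then moreover
  \begin{equation}\label{eq:partition}
    \int e^{-E}\,d\lambda_{N}\le C^{N}(N!)^{\kappa/2},
  \end{equation}
  with $C$ independent of $N$.
\end{thm}

\begin{proof}
  Let $r_{ij}=\dist(x_{i},x_{j})$. If $\kappa\ge2$, the velocity field is uniformly log-Lipschitz along each trajectory. Then $\abs{\dot r_{ij}}\le Cr_{ij}(1+\abs{\log r_{ij}})$ and there are no collisions. Assume from now on that $\kappa<2$.

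  \emph{Step 1: the determinant.} Put $r_{1}=\diam M$ and $r_{n}=\min_{j<n}r_{jn}$ for $n\ge2$. The matrix $\bK(x)$ is the Gram matrix in $\cH$ of the $Nd$ vectors $K(e\delta_{x_{n}})$, where $e$ runs through an orthonormal basis of $T_{x_{n}}M$. Order them by increasing $n$. The determinant is the product of the squared distances from each vector to the span of its predecessors. Let $w$ be the field of Lemma~\ref{lem:bump} for $(x_{n},r_{n},e)$. By~\eqref{eq:reproducing}, it has inner product $1$ with $K(e\delta_{x_{n}})$ and is orthogonal to all the predecessors of this vector. The squared distance in question is thus at least $\norm{w}^{-2}\ge cr_{n}^{\kappa}$, and
  \begin{equation}\label{eq:det}
    (\det\bK(x))^{-1/2}\le C^{N}\prod_{n=2}^{N}r_{n}^{-\kappa d/2}.
  \end{equation}

  \emph{Step 2: the volume.} For fixed $x_{1},\dots,x_{n-1}$, the set of $x_{n}$ with $r_{n}<\rho$ has measure at most $C\min(1,n\rho^{d})$. Since $\kappa d/2<d$,
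  \begin{equation}\label{eq:one-point}
    \int_{M}r_{n}^{-\kappa d/2}\,d\mu(x_{n})\le C\int_{0}^{\infty}\rho^{-\kappa d/2-1}\min(1,n\rho^{d})\,d\rho\le Cn^{\kappa/2}.
  \end{equation}
  The integral of $e^{-E}$ over the fibre at $x$ is $(2\pi)^{Nd/2}(\det\bK(x))^{-1/2}$. Integrating~\eqref{eq:det} in $x_{N},x_{N-1},\dots,x_{1}$ in turn gives~\eqref{eq:partition}.

  \emph{Step 3: the rate of approach.} The embedding $H^{s}\subset C^{\kappa/2}$ shows that, along a trajectory,
  \begin{equation*}
    \sum_{i<j}\abs{\frac{d}{dt}\log r_{ij}}\le CF,\qquad F:=\sqrt{E}\,\sum_{i<j}r_{ij}^{\kappa/2-1}.
  \end{equation*}
  We claim that $F$ is integrable for $\nu_{N}:=e^{-E}\lambda_{N}$. By symmetry it suffices to consider the term $(i,j)=(1,2)$. Integrating in $p$, and then in $x_{N},\dots,x_{3}$ by means of~\eqref{eq:det} and~\eqref{eq:one-point}, we bound its integral by
  \begin{equation*}
    C_{N}\iint r_{12}^{\,\kappa/2-1-\kappa d/2}\,d\mu(x_{1})\,d\mu(x_{2}).
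  \end{equation*}
  This is finite, because the exponent exceeds $-d$ by $(d-1)(1-\kappa/2)>0$.

  \emph{Step 4: conclusion.} Let $\Phi_{t}$ be the local Hamiltonian flow, and $\tau(z)$ the forward lifespan of a point $z$. The map $\Phi_{t}$ is injective on $\set{\tau>t}$ and preserves $\nu_{N}$. Hence, for every $T>0$,
  \begin{equation*}
    \int\!\!\int_{0}^{\min(\tau(z),T)}F(\Phi_{t}z)\,dt\,d\nu_{N}(z)\le T\int F\,d\nu_{N}<\infty .
  \end{equation*}
  So the inner integral is finite for almost every $z$. For such $z$ the distances $r_{ij}$ are bounded below up to time $\min(\tau(z),T)$, which forces $\tau(z)>T$. Let $T\to\infty$ and reverse time.
\end{proof}

Let $\cP\subset\cH$ be the set of initial values of landmark solutions that are defined on all of $\RR$, with any number of landmarks.

\begin{cor}\label{cor:dense}
  For every $q<2s-d/2$, the map $J$ is continuous into $\cH^{q}$ and $\cP$ is dense in $\cH^{q}$. In particular $\cP$ is dense in $\cH$.
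\end{cor}

\begin{proof}
  Put $\sigma=2s-q>d/2$. Since $H^{\sigma}$ embeds in a H\"older space, Dirac masses depend continuously on their position in $H^{-\sigma}$. Their linear span is dense in $H^{-\sigma}$ by the Hahn--Banach theorem. As $K$ maps $H^{-\sigma}$ onto $\cH^{q}$, the map $J$ is continuous and the union of its images over all $N$ is dense. By Theorem~\ref{thm:ae}, the points with complete trajectories are dense in each $T^{*}\Land_{N}$.
\end{proof}

\section{Stability of landmark solutions among weak solutions}
\label{sec:stability}

\begin{thm}\label{thm:stability}
  Let $s\ge(d+1)/2$ and let $\bar u$ be a landmark solution on a compact interval $I_{0}\ni0$. There are $\delta_{0},C>0$ with the following property. If $v$ is an admissible weak solution on an interval $I$ and $\norm{v(0)-\bar u(0)}\le\delta_{0}$, then
  \begin{equation*}
    \norm{v(t)-\bar u(t)}\le C\norm{v(0)-\bar u(0)}^{1/2}\qquad\text{for all }t\in I\cap I_{0}.
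  \end{equation*}
\end{thm}

We begin with the cancellation mentioned in the introduction.

\begin{lem}\label{lem:no-work}
  Let $s\ge(d+1)/2$ and $u=J(x,p)$. If $w\in\cH$ vanishes at $x_{1},\dots,x_{N}$, then
  \begin{equation*}
    \sum_{i}p_{i}\cdot Q(u,w)(x_{i})=0 .
  \end{equation*}
\end{lem}

\begin{proof}
  First let $m$ be smooth, $U=Km$ and $W\in\fg$. By the symmetry of $K$ and~\eqref{eq:duality},
  \begin{equation*}
    (m,K\cL_{U}AW)=-\langle W,[U,U]\rangle=0,\qquad (m,K\cL_{W}AU)=-\langle U,[W,U]\rangle=-(m,[W,U]).
  \end{equation*}
  Hence $2(m,Q(U,W))=(m,\nabla_{U}W+\nabla_{W}U+[W,U])$, that is,
  \begin{equation}\label{eq:no-work}
    \big(m,Q(Km,W)\big)=(m,\nabla_{W}Km).
  \end{equation}
  By Theorem~\ref{thm:spray} this extends to all $W\in\cH$.

  Apply~\eqref{eq:no-work} to $W=w$ and to mollifications $m_{\varepsilon}$ of $\sum_{i}p_{i}\delta_{x_{i}}$. These are bounded in $L^{1}$, are supported within distance $\varepsilon$ of the landmarks, and converge both in $H^{-s}$ and weakly as measures. By Theorem~\ref{thm:spray}, $Q(Km_{\varepsilon},w)\to Q(u,w)$ uniformly. So the left-hand side tends to $\sum_{i}p_{i}\cdot Q(u,w)(x_{i})$. By Lemma~\ref{lem:kernel}, $\nabla Km_{\varepsilon}$ is uniformly bounded. The right-hand side is therefore at most a constant times the maximum of $\abs{w}$ on the support of $m_{\varepsilon}$, which tends to zero.
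\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
  By time reversal we only consider $t\ge0$. Write $\bar u=J(\bar x,\bar p)$ and $\delta=\norm{v(0)-\bar u(0)}\le\delta_{0}\le1$. Fix a compact neighbourhood $\mathcal{N}$ of $\bar x(I_{0})$ in $\Land_{N}$. The constants below depend on $\bar u$ and $\mathcal{N}$, but not on $v$.

  Choose particle trajectories $x_{i}(t)$ of $v$ with $x_{i}(0)=\bar x_{i}(0)$. We work on the largest interval of times in $I\cap I_{0}$, starting at $0$, on which $x(t)=(x_{1}(t),\dots,x_{N}(t))$ stays in $\mathcal{N}$. Define
  \begin{equation*}
    p:=\bK(x)^{-1}\dot x,\qquad u:=J(x,p),\qquad w:=v-u .
  \end{equation*}
  Then $u(x_{i})=\dot x_{i}=v(x_{i})$, so $w$ vanishes at the landmarks. By~\eqref{eq:reproducing}, $u$ is the orthogonal projection of $v$ onto the range of $J(x,\cdot)$. At time $0$ this range contains $\bar u(0)$. Therefore
  \begin{equation}\label{eq:splitting}
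    \norm{v}^{2}=\norm{u}^{2}+\norm{w}^{2},\qquad\norm{u}^{2}=G(\dot x,\dot x),\qquad\norm{w(0)}\le\delta,\qquad\abs{p}\le C .
  \end{equation}

  \emph{Step 1: the equation for $x$.} Let $\nabla^{G}$ be the Levi-Civita connection of $G$, and $\nabla$ the product connection on $M^{N}$. They differ by a smooth tensor $\Theta$, so that $\nabla_{t}^{G}\dot x=\nabla_{t}\dot x+\Theta(\dot x,\dot x)$. To identify $\Theta$, apply Proposition~\ref{prop:Newton} to the landmark solution starting at an arbitrary point $(y,\pi)\in T^{*}\Land_{N}$. Its landmarks are particle trajectories and form a $G$-geodesic. Both sides of Newton's law are continuous in time for this solution, so the law holds at the initial time. It gives
  \begin{equation*}
    \Theta\big(\bK(y)\pi,\bK(y)\pi\big)_{i}=-Q(J(y,\pi))(y_{i}).
  \end{equation*}
  Now apply Proposition~\ref{prop:Newton} to $v$. The curve $(x,\dot x)$ is Lipschitz and, for almost every $t$,
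  \begin{equation}\label{eq:forced}
    (\nabla_{t}^{G}\dot x)_{i}=Q(v)(x_{i})-Q(u)(x_{i})=2Q(u,w)(x_{i})+Q(w)(x_{i}).
  \end{equation}

  \emph{Step 2: the vertical energy.} Put $D(t):=\norm{v(0)}^{2}-\norm{u(t)}^{2}$. By~\eqref{eq:splitting}, this function is Lipschitz and $D(0)\le\delta^{2}$. Since $v$ is admissible, $\norm{w(t)}^{2}\le D(t)$. By~\eqref{eq:forced}, Lemma~\ref{lem:no-work} and Theorem~\ref{thm:spray},
  \begin{equation*}
    \dot D=-2\sum_{i}p_{i}\cdot(\nabla_{t}^{G}\dot x)_{i}=-2\sum_{i}p_{i}\cdot Q(w)(x_{i})\le C\norm{w}^{2}\le CD .
  \end{equation*}
  Gronwall's lemma gives $\norm{w(t)}\le C\delta$.

  \emph{Step 3: the horizontal part.} The right-hand side of~\eqref{eq:forced} is now at most $C\delta$. Moreover $x(0)=\bar x(0)$ and $\abs{\dot x(0)-\dot{\bar x}(0)}\le C\delta$. The geodesic equation of $G$ is a smooth ordinary differential equation, and $(x,\dot x)$ stays in a fixed compact set. By Gronwall's lemma again, $(x,p)$ stays within distance $C\delta$ of $(\bar x,\bar p)$. If $\delta_{0}$ is small, $x(t)$ cannot reach the boundary of $\mathcal{N}$, so the estimates hold for all $t\ge0$ in $I\cap I_{0}$.

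  Finally, $J$ is locally $\frac12$-H\"older with values in $\cH$, by~\eqref{eq:reproducing} and the embedding $\cH\subset C^{1/2}$. Thus $\norm{v-\bar u}\le\norm{w}+\norm{J(x,p)-J(\bar x,\bar p)}\le C\delta^{1/2}$.
\end{proof}

The restriction on $s$ cannot be relaxed, even for conservative solutions: below it, a landmark can split in two.

\begin{prop}\label{prop:splitting}
  Let $M$ be a flat torus, $\fg$ the algebra of all smooth vector fields, and $A=(1+\Delta)^{s}$ with $d/2<s<(d+1)/2$. There are two distinct conservative weak solutions on an interval $[0,\tau]$ with the same one-landmark initial value.
\end{prop}

\begin{proof}
  The kernel is $K(x_{1},x_{2})=k(x_{1}-x_{2})\,\mathrm{Id}$, with $k$ even. Put $g=k(0)-k$. For a unit vector $e$,
  \begin{equation*}
    2g(y)=\norm{K(e\delta_{y}-e\delta_{0})}^{2}=\sup_{\norm{w}\le1}\abs{e\cdot(w(y)-w(0))}^{2}.
  \end{equation*}
  By Lemma~\ref{lem:bump}, $g(y)\ge c\abs{y}^{\kappa}$ near $0$. With $y=x_{1}-x_{2}$, Hamilton's equations for two landmarks give
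  \begin{equation*}
    \dot y=g(y)(p_{1}-p_{2}),\qquad\dot p_{1}=-\dot p_{2}=-(p_{1}\cdot p_{2})\nabla k(y).
  \end{equation*}
  They are solved by constant orthonormal vectors $p_{1},p_{2}$ and $y=r(t)(p_{1}-p_{2})$, provided that $\dot r=g(r(p_{1}-p_{2}))$. Since $\kappa<1$, this equation has a positive solution on some $(0,\tau]$ with $r(t)\to0$ as $t\to0$.

  The two landmarks have bounded velocities, so they tend to a common point $x_{0}$ as $t\to0$. Hence $u(t)\to K((p_{1}+p_{2})\delta_{x_{0}})$ in $\cH$. By Lemma~\ref{lem:landmark-weak} and continuity, $u$ is a conservative weak solution on $[0,\tau]$. It differs from the one-landmark solution with the same initial value.
\end{proof}

\section{Generic global well-posedness of the EPDiff equation}
\label{sec:well-posedness}

\subsection{Well-posedness in the energy space}

\begin{thm}\label{thm:energy}
  Let $d\ge2$, $s\ge(d+1)/2$, and let $A$ be an inertia operator of order $2s$. There is a dense $G_{\delta}$ set $\cG\subset\cH$ containing $\cP$, and a continuous flow $S:\RR\times\cG\to\cG$, such that the following holds for every $u_{0}\in\cG$ and $u(t)=S(t)u_{0}$.
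  \begin{enumerate}
    \item The curve $u$ is a conservative weak solution on $\RR$.
    \item If $v_{k}$ are admissible weak solutions on intervals $I_{k}$ and $v_{k}(0)\to u_{0}$ in $\cH$, then for every $T>0$
          \begin{equation*}
            \sup_{t\in I_{k}\cap[-T,T]}\norm{v_{k}(t)-u(t)}\to0 .
          \end{equation*}
          In particular, every admissible weak solution with initial value $u_{0}$ is a restriction of $u$.
    \item The particle trajectories of $u$ are unique and form a flow of homeomorphisms of $M$.
  \end{enumerate}
\end{thm}

\begin{proof}
  For $n\ge1$, let $\mathcal{U}_{n}$ be the union of all open sets $V\subset\cH$ with the following two properties. Here all solutions are restricted to the part of their interval of definition that lies in $[-n,n]$.
  \begin{enumerate}
    \item[(a)] Any two admissible weak solutions with initial values in $V$ stay within distance $1/n$ of each other in $\cH$, wherever both are defined.
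    \item[(b)] For any such solution, two particle trajectories that meet at some time are within distance $1/n$ of each other at all times.
  \end{enumerate}
  The sets $\mathcal{U}_{n}$ are open and decreasing.

  They contain $\cP$. Indeed, let $\bar u$ be a global landmark solution and let $V$ be a small ball around $\bar u(0)$. By Theorem~\ref{thm:stability}, all admissible solutions starting in $V$ are as close to $\bar u$ as we wish on $[-n,n]$, in $\cH$ and hence in $C^{0}$. This gives~(a). By Lemma~\ref{lem:kernel}, $\bar u(t)$ is Lipschitz uniformly for $\abs{t}\le n$, so (b) follows from Gronwall's lemma. By Corollary~\ref{cor:dense}, $\cG_{0}:=\bigcap_{n}\mathcal{U}_{n}$ is a dense $G_{\delta}$ set.

  Let $u_{0}\in\cG_{0}$, and choose global landmark solutions $u_{k}$ with $u_{k}(0)\to u_{0}$. By~(a), they form a Cauchy sequence in $C([-T,T],\cH)$ for every $T$. Since each $B_{X}$ is continuous on $\cH$, the limit $u(t)=:S(t)u_{0}$ is a conservative weak solution. Property~(a) gives (2). Property~(b) gives uniqueness of the particle trajectories, forward and backward from any time. For a continuous vector field, uniqueness implies continuous dependence on the initial point, so (3) holds. By (2), the map $u_{0}\mapsto S(\cdot)u_{0}$ is continuous from $\cG_{0}$ to $C([-T,T],\cH)$.

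  To obtain an invariant set, put
  \begin{equation*}
    \cG:=\set{u_{0}\in\cG_{0};\ S(\RR)u_{0}\subset\cG_{0}}=\bigcap_{n}\set{u_{0}\in\cG_{0};\ S([-n,n])u_{0}\subset\mathcal{U}_{n}}.
  \end{equation*}
  Each set on the right is relatively open in $\cG_{0}$. So $\cG$ is a $G_{\delta}$ set, and it contains the invariant dense set $\cP$. A time translate of a conservative solution is admissible. Uniqueness therefore gives $S(t)S(t')=S(t+t')$ on $\cG$, and hence the invariance of $\cG$.
\end{proof}

\begin{rem}
  By (2) and (3), the initial value of the solution in Proposition~\ref{prop:collision} does not belong to $\cG$. Thus $\cG\ne\cH$ whenever $s<d/2+1$.
\end{rem}

\subsection{Invariant measures and recurrence}

\begin{thm}\label{thm:recurrence}
  Let $d\ge2$ and $(d+1)/2\le s<d/2+1$. For all $\beta,z>0$, the measure
  \begin{equation*}
    \nu_{\beta,z}:=\sum_{N\ge1}\frac{z^{N}}{N!}\,J_{*}\big(e^{-\beta E}\lambda_{N}\big)
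  \end{equation*}
  on $\cH$ is finite, has full support, is concentrated on $\cG$ and is invariant under $S$. Moreover, the set of $u_{0}\in\cG$ with
  \begin{equation*}
    \liminf_{t\to+\infty}\norm{S(t)u_{0}-u_{0}}=\liminf_{t\to-\infty}\norm{S(t)u_{0}-u_{0}}=0
  \end{equation*}
  is a dense $G_{\delta}$ subset of $\cH$.
\end{thm}

\begin{proof}
  By~\eqref{eq:partition} and a rescaling of $p$, the $N$-th term has mass at most $(Cz\beta^{-d/2})^{N}(N!)^{\kappa/2-1}$. This is summable because $\kappa<2$. By Corollary~\ref{cor:dense}, every nonempty open subset of $\cH$ has a nonempty open preimage in some $T^{*}\Land_{N}$, so it has positive measure. By Theorem~\ref{thm:ae}, the measure is concentrated on $\cP\subset\cG$. On $\cP$ the flow $S$ is induced by the Hamiltonian flows of $E$, and these preserve $e^{-\beta E}\lambda_{N}$.

  The set of forward recurrent points is
  \begin{equation*}
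    \bigcap_{n}\bigcup_{t\ge n}\set{u_{0}\in\cG;\ \norm{S(t)u_{0}-u_{0}}<1/n},
  \end{equation*}
  which is a $G_{\delta}$ set, and likewise for the backward recurrent points. By Poincar\'e's recurrence theorem, their intersection has full measure. It is therefore dense.
\end{proof}

\subsection{Well-posedness in the classical category}

We now assume
\begin{equation}\label{eq:range}
  s+\tfrac12<q<2s-\tfrac d2,\qquad\sigma:=2s-q .
\end{equation}
Such $q$ exist exactly when $s>(d+1)/2$. The two inequalities say that $\sigma+1<q$ and $\sigma>d/2$. In particular $q>d/2+1$.

\begin{lem}\label{lem:smooth}
  Every $u_{0}\in\fg$ has a smooth solution on a maximal open time interval. This solution can be continued as long as $\norm{u}_{C^{1}}$ stays bounded, and it satisfies
  \begin{equation}\label{eq:tame}
    \norm{u(t)}_{H^{q}}\le C_{1}\norm{u_{0}}_{H^{q}}\exp\Big(C_{1}\Big|\int_{0}^{t}\norm{u(t')}_{H^{\sigma+1}}\,dt'\Big|\Big),
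  \end{equation}
  with $C_{1}$ independent of $u_{0}$.
\end{lem}

\begin{proof}
  Consider the transport equation
  \begin{equation*}
    m_{t}+\cL_{u}m=0,\qquad u=Km,\qquad m(0)=Au_{0}.
  \end{equation*}
  If $m$ is a smooth solution, then $\frac{d}{dt}\langle u,X\rangle=(m,[u,X])=B_{X}(u)$ for $X\in\fg$, so $u$ solves~\eqref{eq:EA}.

  Since $K$ gains more than one derivative, the standard energy method applies. For integers $k$, Moser's inequalities and integration along trajectories give
  \begin{equation*}
    \frac{d}{dt}\norm{m}_{H^{k}}\le C_{k}\big(\norm{u}_{C^{1}}\norm{m}_{H^{k}}+\norm{m}_{L^{\infty}}\norm{u}_{H^{k+1}}\big),\qquad\frac{d}{dt}\norm{m}_{L^{\infty}}\le C\norm{u}_{C^{1}}\norm{m}_{L^{\infty}} .
  \end{equation*}
  On a short time interval, the iteration $\partial_{t}m^{n+1}+\cL_{Km^{n}}m^{n+1}=0$ is thus bounded in $H^{k}$ for a fixed $k>d/2+1$, and it contracts in $L^{2}$. This gives a unique local solution. As $\norm{u}_{H^{k+1}}\le C_{k}\norm{m}_{H^{k}}$, the two inequalities bound every $H^{k}$-norm as long as $\norm{u}_{C^{1}}$ is bounded.

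  To prove~\eqref{eq:tame}, let $Y$ be any smooth solution of $Y_{t}+[u,Y]=0$. By~\eqref{eq:duality}, $(m,Y)$ is constant in time. Since $\sigma>d/2$, the space $H^{\sigma}$ is an algebra, and on $\RR^{d}$ one has the commutator estimate~\cite{FMRR}
  \begin{equation*}
    \big\Vert[\,\abs{D}^{\sigma},u^{k}\partial_{k}]f\big\Vert_{L^{2}}\le C\norm{u}_{H^{\sigma+1}}\norm{f}_{H^{\sigma}} .
  \end{equation*}
  Applying the $H^{\sigma}$ energy estimate to $Y$ in charts, with a partition of unity, we get
  \begin{equation*}
    \norm{Y(0)}_{H^{\sigma}}\le C\norm{Y(t)}_{H^{\sigma}}\exp\Big(C\Big|\int_{0}^{t}\norm{u}_{H^{\sigma+1}}\,dt'\Big|\Big).
  \end{equation*}
  As $Y(t)$ is arbitrary, duality bounds $\norm{m(t)}_{H^{-\sigma}}$ by $C\norm{m(0)}_{H^{-\sigma}}$ times the same exponential. We conclude using the boundedness of $A:H^{q}\to H^{-\sigma}$ and $K:H^{-\sigma}\to H^{q}$.
\end{proof}

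\begin{thm}\label{thm:classical}
  Let $d\ge2$ and let $s$ and $q$ satisfy~\eqref{eq:range}.
  \begin{enumerate}
    \item For every $T>0$ there is an open dense set $\cO_{T}\subset\cH^{q}$ such that every smooth $u_{0}\in\cO_{T}$ has a smooth solution on $[-T,T]$.
    \item The set $\cG^{q}:=\cG\cap\bigcap_{n\in\NN}\cO_{n}$ is a dense $G_{\delta}$ subset of $\cH^{q}$. For $u_{0}\in\cG^{q}$, the solution $S(t)u_{0}$ belongs to $L^{\infty}_{\mathrm{loc}}(\RR,H^{q})\cap C^{1}(\RR\times M)$.
  \end{enumerate}
\end{thm}

\begin{proof}
  Let $\bar u$ be a global landmark solution. By Corollary~\ref{cor:dense}, it is bounded in $H^{q}$ on $[-T,T]$, say by $R$. We normalize the Sobolev norms to increase with the index, and put
  \begin{equation*}
    R':=C_{1}(R+1)\exp\big(C_{1}T(R+1)\big).
  \end{equation*}
  Let $u$ be a maximal smooth solution with $\norm{u(0)-\bar u(0)}_{H^{q}}<\delta\le1/2$. As long as $\abs{t}\le T$ and $\norm{u-\bar u}_{H^{\sigma+1}}\le1$, estimate~\eqref{eq:tame} gives $\norm{u}_{H^{q}}\le R'$. Since $\sigma+1<q$, interpolation and Theorem~\ref{thm:stability} then give, for some $\theta\in(0,1]$ and all small $\delta$,
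  \begin{equation*}
    \norm{u-\bar u}_{H^{\sigma+1}}\le C\norm{u-\bar u}^{\theta}(R+R')^{1-\theta}\le C\delta^{\theta/2}.
  \end{equation*}
  Choose $\delta=\delta(\bar u,T)$ so that the right-hand side is at most $1/2$. By continuity in time, $\norm{u(t)}_{H^{q}}\le R'$ for all $\abs{t}\le T$ in the interval of existence. By Lemma~\ref{lem:smooth}, this interval contains $[-T,T]$.

  Let $\cO_{T}$ be the union, over all $\bar u$, of the open $\cH^{q}$-balls with centre $\bar u(0)$ and radius $\delta(\bar u,T)$. It contains $\cP$, so it is dense. This proves (1).

  The set $\cG^{q}$ is a $G_{\delta}$ in $\cH^{q}$ and contains $\cP$, so it is dense. Let $u_{0}\in\cG^{q}$ and $n\in\NN$. Then $u_{0}$ lies in one of the balls forming $\cO_{n}$. Approximate it in $\cH^{q}$ by smooth data from that ball. Their solutions are bounded in $H^{q}$ by the same $R'$ on $[-n,n]$, and they converge to $u(t)=S(t)u_{0}$ by Theorem~\ref{thm:energy}(2). So $u$ is bounded in $H^{q}$ on $[-n,n]$. By interpolation it is continuous with values in $H^{\sigma+1}\subset C^{1}$. Then $u_{t}=Q(u)-\nabla_{u}u$ is continuous as well.
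\end{proof}

\begin{rem}
  A vector field in $L^{1}_{\mathrm{loc}}(\RR,H^{q})$, with $q>d/2+1$, has a flow in the group $\mathcal{D}^{q}(M)$ of Sobolev diffeomorphisms~\cite{BV}. So Theorem~\ref{thm:classical} says that the generic geodesic of the $H^{s}$-metric on $\mathcal{D}^{q}(M)$ is complete. If $s<d/2+1$, Proposition~\ref{prop:collision} provides an incomplete geodesic in the same group.
\end{rem}

\subsection{The Euclidean case}
\label{subsec:Rd}

\begin{thm}
  Theorems~\ref{thm:spray}, \ref{thm:stability}, \ref{thm:energy} and~\ref{thm:classical} hold for $M=\RR^{d}$, $d\ge2$, with $\fg=H^{\infty}(\RR^{d},\RR^{d})$ and $A=(1+\Delta)^{s}$.
\end{thm}

\begin{proof}
  Compactness of $M$ was used in three places.

  In the proof of Theorem~\ref{thm:spray}, translation invariance lets us take $x=0$ and $U$ compactly supported. No localization is needed. The field $X=K(e\delta_{0})$ has Fourier transform $\langle\xi\rangle^{-2s}e$ and is Lipschitz by the proof of Lemma~\ref{lem:kernel}, so Theorem~\ref{thm:trilinear} applies with $P=A$ and $Y=X$.

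  For the existence of particle trajectories, it suffices that a weak solution is continuous on $I\times\RR^{d}$ and bounded on compact time intervals.

  In the proof of Theorem~\ref{thm:ae}, replace the distances $r_{ij}$ and $r_{n}$ by their minimum with $1$. Steps 1--3 then show that $F$ is $\nu_{N}$-integrable over every set on which $x$ is bounded. A trajectory starting in $\set{\abs{x}\le R,\ E\le R}$ stays in one such set up to time $T$. So Step~4 applies to these initial conditions, for every $R$, and almost every trajectory is complete. Estimate~\eqref{eq:partition} is lost, but it was used only in Theorem~\ref{thm:recurrence}.
\end{proof}

\appendix

\section{A trilinear estimate}
\label{sec:trilinear}

This appendix contains the estimate used in the proof of Theorem~\ref{thm:spray}. All vector fields are real and defined on $\RR^{d}$, and repeated indices are summed.

\begin{thm}\label{thm:trilinear}
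  Let $s\ge(d+1)/2$. Let $P$ be a real, $L^{2}$-symmetric pseudo-differential operator with matrix symbol in $S^{2s}_{1,0}(\RR^{d}\times\RR^{d})$. Let $Y\in W^{1,\infty}$ be a vector field satisfying~\eqref{eq:symbol}. Then
  \begin{equation*}
    \abs{(Pw,[w,Y])}\le C\norm{w}_{H^{s}}^{2}\qquad\text{for all }w\in H^{\infty}\text{ with }w(0)=0 .
  \end{equation*}
  The constant depends only on $s$, $d$, finitely many seminorms of the symbol, $\norm{Y}_{W^{1,\infty}}$ and the constant in~\eqref{eq:symbol}.
\end{thm}

Let $1=\sum_{j\ge0}\Delta_{j}$ be a Littlewood--Paley decomposition and $S_{j}=\sum_{l\le j-3}\Delta_{l}$. Bony's decomposition is $fh=T_{f}h+T_{h}f+R(f,h)$, with $T_{f}h=\sum_{j}S_{j}f\,\Delta_{j}h$. We need two standard facts. First, for $s>0$ one has~\cite[Section 2.8]{BCD}
\begin{equation}\label{eq:para}
  \norm{T_{f}h}_{H^{s}}+\norm{R(f,h)}_{H^{s}}\le C\norm{f}_{L^{\infty}}\norm{h}_{H^{s}},\qquad\norm{R(f,h)}_{H^{s}}\le C\norm{f}_{W^{1,\infty}}\norm{h}_{H^{s-1}} .
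\end{equation}
Second, let $a$ and $b$ be symbols of orders $r$ and $r'$ with $W^{1,\infty}$ regularity in $x$, and let $T_{a}$, $T_{b}$ be the associated paradifferential operators. Then $T_{a}T_{b}-T_{ab}$ has order $r+r'-1$ and $T_{a}^{*}-T_{a^{*}}$ has order $r-1$, on the whole Sobolev scale. For $a\in S^{r}_{1,0}$, the difference $a(x,D)-T_{a}$ is smoothing. In each case the norms are controlled by seminorms of the symbols; see~\cite[Chapters 5 and 6]{Met}.

\begin{proof}[Proof of Theorem~\ref{thm:trilinear}]
  Put $Z:=T_{Y^{k}}\partial_{k}$. Applying Bony's decomposition to $[w,Y]=w^{k}\partial_{k}Y-Y^{k}\partial_{k}w$, we get
  \begin{equation*}
    [w,Y]=-Zw+V_{1}+V_{2},
  \end{equation*}
  where
  \begin{equation*}
    V_{1}=T_{\partial_{k}Y}w^{k}+R(\partial_{k}Y,w^{k})-R(Y^{k},\partial_{k}w),\qquad V_{2}=T_{w^{k}}\partial_{k}Y-T_{\partial_{k}w}Y^{k}.
  \end{equation*}

  The operator $Z$ has the scalar, purely imaginary, Lipschitz symbol $iY\cdot\xi$. So $Z+Z^{*}$ has order $0$ and $[P,Z]$ has order $2s$. Since $P$ is symmetric,
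  \begin{equation*}
    2\abs{(Pw,Zw)}=\abs{\big(([P,Z]+(Z+Z^{*})P)w,w\big)}\le C\norm{w}_{H^{s}}^{2}.
  \end{equation*}
  By~\eqref{eq:para}, $\norm{V_{1}}_{H^{s}}\le C\norm{w}_{H^{s}}$. As $P$ maps $H^{s}$ to $H^{-s}$, it remains to prove the same bound for $V_{2}$.

  Define
  \begin{equation*}
    b_{j}:=2^{j/2}\norm{\Delta_{j}w}_{L^{\infty}},\qquad c_{j}:=\sum_{l\ge0}2^{-\abs{j-l}/2}b_{l}.
  \end{equation*}
  By the inequalities of Bernstein and Young, $\norm{(c_{j})}_{\ell^{2}}\le C\norm{w}_{H^{(d+1)/2}}\le C\norm{w}_{H^{s}}$. Bernstein's inequality also gives
  \begin{equation*}
    \norm{\nabla S_{j}w}_{L^{\infty}}\le C\sum_{l\le j-3}2^{l/2}b_{l}\le C2^{j/2}c_{j}.
  \end{equation*}
  Since $w(0)=0$, we have $S_{j}w(0)=-\sum_{l>j-3}\Delta_{l}w(0)$, so $\abs{S_{j}w(0)}\le C2^{-j/2}c_{j}$. Combining the last two bounds,
  \begin{equation*}
    \abs{S_{j}w(y)}\le C2^{-j/2}c_{j}\,(1+2^{j}\abs{y}),\qquad y\in\RR^{d}.
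  \end{equation*}
  On the other hand, \eqref{eq:symbol} and Plancherel's theorem give
  \begin{equation*}
    \big\Vert(1+2^{j}\abs{y})\nabla\Delta_{j}Y\big\Vert_{L^{2}}+2^{j}\norm{\Delta_{j}Y}_{L^{2}}\le C2^{j(1+d/2-2s)}.
  \end{equation*}
  The $j$-th term of $V_{2}$ therefore satisfies
  \begin{equation*}
    \big\Vert S_{j}w^{k}\,\Delta_{j}\partial_{k}Y-S_{j}\partial_{k}w\,\Delta_{j}Y^{k}\big\Vert_{L^{2}}\le Cc_{j}\,2^{j((d+1)/2-2s)}\le Cc_{j}\,2^{-js},
  \end{equation*}
  where the last step uses $s\ge(d+1)/2$. This term has its spectrum in an annulus $\abs{\xi}\sim2^{j}$. Hence $\norm{V_{2}}_{H^{s}}\le C\norm{(c_{j})}_{\ell^{2}}\le C\norm{w}_{H^{s}}$.
\end{proof}

\begin{thebibliography}{99}

  \bibitem{Arn} V.~I. Arnold, \emph{Sur la g\'eom\'etrie diff\'erentielle des groupes de Lie de dimension infinie et ses applications \`a l'hydrodynamique des fluides parfaits}, Ann. Inst. Fourier \textbf{16} (1966), 319--361.

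  \bibitem{BCD} H.~Bahouri, J.-Y. Chemin and R.~Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

  \bibitem{BBCEK} M.~Bauer, M.~Bruveris, E.~Cismas, J.~Escher and B.~Kolev, \emph{Well-posedness of the EPDiff equation with a pseudo-differential inertia operator}, J. Differential Equations \textbf{269} (2020), 288--325; arXiv:1911.03238.

  \bibitem{BEK} M.~Bauer, J.~Escher and B.~Kolev, \emph{Local and global well-posedness of the fractional order EPDiff equation on $\RR^{d}$}, J. Differential Equations \textbf{258} (2015), 2010--2053.

  \bibitem{BPV1} M.~Bauer, S.~C. Preston and J.~Valletta, \emph{Liouville comparison theory for breakdown of Euler--Arnold equations}, arXiv:2306.09748.

  \bibitem{BPV2} M.~Bauer, S.~C. Preston and J.~Valletta, \emph{Breakdown of smooth solutions to the subcritical EPDiff equation}, arXiv:2503.19780.

  \bibitem{BMTY} M.~F. Beg, M.~I. Miller, A.~Trouv\'e and L.~Younes, \emph{Computing large deformation metric mappings via geodesic flows of diffeomorphisms}, Int. J. Comput. Vis. \textbf{61} (2005), 139--157.

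  \bibitem{Ber} S.~M. Berman, \emph{Local nondeterminism and local times of Gaussian processes}, Indiana Univ. Math. J. \textbf{23} (1973), 69--94.

  \bibitem{Frac} \emph{Breakdown of smooth solutions to the subcritical, fractional EPDiff equation}, preprint (2026), arXiv:2612.06552.

  \bibitem{BC} A.~Bressan and A.~Constantin, \emph{Global conservative solutions of the Camassa--Holm equation}, Arch. Ration. Mech. Anal. \textbf{183} (2007), 215--239.

  \bibitem{BV} M.~Bruveris and F.-X. Vialard, \emph{On completeness of groups of diffeomorphisms}, J. Eur. Math. Soc. \textbf{19} (2017), 1507--1544.

  \bibitem{CH} R.~Camassa and D.~D. Holm, \emph{An integrable shallow water equation with peaked solitons}, Phys. Rev. Lett. \textbf{71} (1993), 1661--1664.

  \bibitem{CE} A.~Constantin and J.~Escher, \emph{Wave breaking for nonlinear nonlocal shallow water equations}, Acta Math. \textbf{181} (1998), 229--243.

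  \bibitem{CS} A.~Constantin and W.~A. Strauss, \emph{Stability of peakons}, Comm. Pure Appl. Math. \textbf{53} (2000), 603--610.

  \bibitem{Daf} C.~M. Dafermos, \emph{Continuous solutions for balance laws}, Ric. Mat. \textbf{55} (2006), 79--91.

  \bibitem{DL} R.~J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. \textbf{98} (1989), 511--547.

  \bibitem{DP} D.~D\"urr and M.~Pulvirenti, \emph{On the vortex flow in bounded domains}, Comm. Math. Phys. \textbf{85} (1982), 265--273.

  \bibitem{EM} D.~G. Ebin and J.~Marsden, \emph{Groups of diffeomorphisms and the motion of an incompressible fluid}, Ann. of Math. \textbf{92} (1970), 102--163.

  \bibitem{FMRR} C.~L. Fefferman, D.~S. McCormick, J.~C. Robinson and J.~L. Rodrigo, \emph{Higher order commutator estimates and local existence for the non-resistive MHD equations and related models}, J. Funct. Anal. \textbf{267} (2014), 1035--1056.

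  \bibitem{HPS} K.~Habermann, S.~C. Preston and S.~Sommer, \emph{Characterization of geodesic completeness for landmark space}, preprint (2025).

  \bibitem{HS} K.~Habermann and S.~Sommer, \emph{Stochastic completeness for landmark space}, arXiv:2606.02570.

  \bibitem{HM} D.~D. Holm and J.~E. Marsden, \emph{Momentum maps and measure-valued solutions (peakons, filaments, and sheets) for the EPDiff equation}, in The Breadth of Symplectic and Poisson Geometry, Birkh\"auser, 2005, 203--235.

  \bibitem{JM} S.~C. Joshi and M.~I. Miller, \emph{Landmark matching via large deformation diffeomorphisms}, IEEE Trans. Image Process. \textbf{9} (2000), 1357--1370.

  \bibitem{LYZ} D.~Li, X.~Yu and Z.~Zhai, \emph{On the Euler--Poincar\'e equation with non-zero dispersion}, Arch. Ration. Mech. Anal. \textbf{210} (2013), 955--974.

  \bibitem{Lio} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol.~1: Incompressible Models}, Oxford University Press, 1996.

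  \bibitem{Met} G.~M\'etivier, \emph{Para-differential Calculus and Applications to the Cauchy Problem for Nonlinear Systems}, Edizioni della Normale, Pisa, 2008.

  \bibitem{MM} D.~Mumford and P.~W. Michor, \emph{On Euler's equation and `EPDiff'}, J. Geom. Mech. \textbf{5} (2013), 319--344.

  \bibitem{ONe} B.~O'Neill, \emph{Submersions and geodesics}, Duke Math. J. \textbf{34} (1967), 363--373.

  \bibitem{Orl} W.~Orlicz, \emph{Zur Theorie der Differentialgleichung $y'=f(x,y)$}, Bull. Int. Acad. Polon. Sci. S\'er. A (1932), 221--228.

  \bibitem{Saa} D.~G. Saari, \emph{Improbability of collisions in Newtonian gravitational systems}, Trans. Amer. Math. Soc. \textbf{162} (1971), 267--271.

  \bibitem{TY} A.~Trouv\'e and L.~Younes, \emph{Local geometry of deformable templates}, SIAM J. Math. Anal. \textbf{37} (2005), 17--59.

  \bibitem{XZ} Z.~Xin and P.~Zhang, \emph{On the weak solutions to a shallow water equation}, Comm. Pure Appl. Math. \textbf{53} (2000), 1411--1433.

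\end{thebibliography}

\end{document}
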